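\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[General Networks with Logarithmic Weights]{A Scaling Analysis of General Networks with Logarithmic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies resource sharing policies in which a node holding $L$ requests has weight $\log(1{+}L)$, for a network with arbitrary interference constraints. On the time scale $(N^t,\,t{>}0)$, the exponents in $N$ of the queues are shown to solve an explicit convex program. For proportional sharing, the fluid limit is identified for every load and every initial state. The main result concerns the invariant distribution at load $1{-}\eps$. The total queue is always bounded by a power of $1/\eps$, and it is at least $\eps^{-\kappa+o(1)}$, where $\kappa{\geq}1$ is an explicit geometric quantity. This exponent is exact for stars and when at most two constraints are saturated. With one saturated constraint, MaxWeight with logarithmic weights is asymptotically optimal. With several, logarithmic weights can be worse than a static allocation by an arbitrarily large power of $1/\eps$.
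\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
Robert and V\'eber analysed resource sharing with logarithmic weights for a single channel~\cite{RV1} and for a star~\cite{RV2}. The present paper carries out such an analysis for an arbitrary network, and uses it to evaluate these policies in heavy traffic.

Logarithmic weights are studied for two reasons. First, the stability proofs for distributed random access algorithms require slowly increasing weights, see Shah and Shin~\cite{SS} and Ghaderi et al.~\cite{GBW}. Second, such weights are expected to give short queues. In the simulations of Keslassy and McKeown~\cite{KM}, the mean delay of a switch with weights $L^\alpha$ decreases as $\alpha$ decreases. This led Shah and Wischik~\cite{SW1,SW2} to propose the logarithm as the right limit.

\subsection*{Interaction of the Nodes}
There are $n$ nodes. The feasible vectors of service rates form a polytope $\cC\subset\R_+^n$ with non-empty interior, such that $0\leq x'\leq x\in\cC$ implies $x'\in\cC$. For an interference graph with unit rates, $\cC$ is the convex hull of the indicator vectors of the independent sets. For a vector of weights $y\in\R_+^n$, let
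\[
X(y)=\operatorname*{arg\,max}_{x\in\cC}\ \sum_{i:\,y_i>0} y_i\,U(x_i).
\]
When the queue lengths are $\ell\in\N^n$, the nodes are served at rates $x(\ell)\in X(y)$ with $y_i=\log(1{+}\ell_i)$, and $x_i(\ell)=0$ if $\ell_i=0$. Ties are broken by any fixed rule. Two policies are considered.
\begin{itemize}
\item[(PF)] \emph{Proportional sharing}: $U(x)=\log x$.
\item[(MW)] \emph{MaxWeight}: $U(x)=x$.
\end{itemize}
The star with centre $0$ and leaves $1,\ldots,J$ corresponds to
\begin{equation}\label{star}
\cC=\{x\geq0:\ x_0/\mu_0+x_j/\mu_j\leq 1,\ 1\leq j\leq J\}.
\end{equation}
For this polytope, (PF) gives each non-empty leaf the fraction $\sum_{j\geq1}y_j/\sum_{j\geq0}y_j$ of its capacity, which is the model of~\cite{RV2}. Policy (MW) is a continuous time version of the policy of~\cite{SW2}.

\subsection*{Assumptions and Notation}
Requests arrive at node $i$ as a Poisson process with rate $\lambda_i>0$, and have exponential sizes with mean $1$. The state at time $s$ is $L(s)$. One writes $|\ell|=\sum_i\ell_i$, and $\|\cdot\|$ and $\dist$ refer to the supremum norm. The vector of exponents in $N$ of a state $\ell$ is
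\[
Y^N(\ell)=\left(\frac{\log(1+\ell_i)}{\log N},\ 1\leq i\leq n\right).
\]
The constants $C$, $c_0>0$ may change from line to line. They do not depend on the scaling parameters $N$ and $\eps$. A central role is played by the function
\[
\Psi_\lambda(y)=\max_{x\in\cC}\ \sum_{i:\,y_i>0} y_i\big(U(x_i)-U(\lambda_i)\big),
\]
which is finite, convex, positively homogeneous and lower semicontinuous on $\R_+^n$.

\subsection{Earlier results}
For the star with distinct loads and initial state $(N,0,\ldots,0)$, it is shown in~\cite{RV2} that the queues at time $N^t$ are powers of $N$ whose exponents are piecewise linear in $t$. The fluid limit is deduced from this. The invariant distribution in heavy traffic is studied in~\cite{RV1} for two nodes.

For general networks, Shah and Wischik~\cite{SW2} prove that (MW) is stable and derive a fluid model. At critical load the total queue of this fluid model does not increase, and its invariant states minimize the total queue. In~\cite{SW1} they conjecture that a closely related policy is optimal in the diffusion limit. Neither paper estimates the invariant distribution under logarithmic weights. When a single constraint is saturated, asymptotic optimality results for other weight functions are due to Stolyar~\cite{Stolyar} and Meyn~\cite{Meyn}.

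For random access on a general graph, Ghaderi et al.~\cite{GBW} point to the queues which vanish on the fluid scale as a major obstacle. The general fluid limit of Castiel~\cite{Castiel} holds until the first queue empties.

\subsection{Behaviour of a general network}
The results are stated in Sections~\ref{secscale} and~\ref{secht}. They can be summarized as follows.

\medskip\noindent
{\bf The time scale $N^t$} (Theorem~\ref{thexp}). At time $N^t$, the queues which were initially larger than $N^t$ keep their exponents. The other exponents minimize $\Psi_\lambda$ over $[0,t]$.

\medskip\noindent
{\bf The fluid time scale} (Theorem~\ref{thfluid}). Under (PF) the fluid limit exists for all loads and initial states, and it has finitely many linear pieces. The service rates maximize $\sum_i\log x_i$, each empty node being limited to its arrival rate.

\medskip\noindent
{\bf Heavy traffic} (Theorems~\ref{thht} and~\ref{thexact}). Let $\lambda=(1{-}\eps)\nu$ with $\nu$ on the boundary of $\cC$. Serving each node at the constant rate $\nu_i$ gives a mean total queue less than $n/\eps$. With logarithmic weights, the stationary total queue lies between $\eps^{-\kappa+o(1)}$ and another power of $1/\eps$, where $\kappa\geq1$ is given by Relation~\eqref{kappa} below. For a star in which $k$ leaves have the largest load $\rho$, one obtains
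\[
\E|L|=\eps^{-\kappa+o(1)},\qquad
\kappa=
\begin{cases}
\max\{1,(k-1)(1-\rho)/\rho\}&\text{under (PF)},\\
\max\{1,k-1\}&\text{under (MW), with unit rates.}
\end{cases}
\]
For example, under (PF), three nodes with loads close to $(0.9,0.1,0.1)$ have queues of size $\eps^{-9+o(1)}$. Under (PF), arbitrarily large exponents occur on every interference graph which is not a disjoint union of cliques. Under (MW), they occur even in the ``complete loading'' situation on which~\cite{SW1} bases its conjecture (Proposition~\ref{propex}).

The mechanism is simple. To avoid wasting more than a fraction $\eps$ of the capacity, the network needs one queue of size $1/\eps$ for each independent saturated constraint. The policy, for its part, imposes linear relations between the \emph{logarithms} of the queues. In a star under (MW) it forces $L_0\approx L_1\cdots L_k$, and $k{-}1$ of the factors have to be of order $1/\eps$.

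\medskip
{\em What is not proved.} The heavy traffic exponent is not determined for every network, and the general upper exponent is not explicit. On the time scale $N^t$, the constants in front of the powers of $N$ are not identified. The policy conjectured to be optimal in~\cite{SW1} gives strict priority to schedules of maximal size. It is not literally (MW), and it is not treated here. As in~\cite{RV2}, back-off times are neglected.

\subsection*{Technical difficulties}
The natural Lyapunov function is of the form $\sum_i L_i\log L_i$. It only sees the largest queues, whereas queues of all orders of magnitude affect the allocation. Its second order term is also of order $1$ whenever a queue is small, so that it only gives $\E\log(1{+}|L|)=O(1/\eps)$.

It is replaced here by a maximum of finitely many affine functions whose leading slope stays close to the vector of exponents (Lemma~\ref{lemaffine}). This device comes from the recent work on weakly reversible reaction networks, see~\cite{OpenAI} and Proposition~8.1 of Peng et al.~\cite{Peng}, and is related to the separating surfaces of Craciun~\cite{Craciun}. A proof of the version needed here is included.

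The key step is then to subtract from this maximum the maximum over the slopes which are equilibria. The difference has a negative drift and controls all the scales at once. The stationary estimates use the drift method, as in Eryilmaz and Srikant~\cite{ES}. The concavity inequality used for (PF) is that of Bonald and Massouli\'e~\cite{BM}.

\subsection*{Outline of the paper}
Section~\ref{secmodel} introduces the process and proves Proposition~\ref{proploc}, on which the rest is based. Section~\ref{secscale} treats the time scale $N^t$ and the fluid time scale. Section~\ref{secht} treats the invariant distribution.

\section{The Stochastic Model}\label{secmodel}
The Markov process $(L(s))$ is irreducible on $\N^n$, with generator
\[
\cG h(\ell)=\sum_i\lambda_i\big(h(\ell+e_i)-h(\ell)\big)+x_i(\ell)\big(h(\ell-e_i)-h(\ell)\big).
\]
One has
\[
L(s)=L(0)+\int_0^s\big(\lambda-x(L(u))\big)\,du+Z(s),
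\]
where the martingale $Z$ has unit jumps occurring at a bounded rate.

Given $\theta>0$, a time interval is called \emph{$N$-quiet} if $\|Z(u)-Z(v)\|\leq N^{2\theta/3}$ for all $u,v$ in this interval with $|u-v|\leq N^\theta$. By the exponential inequality for martingales with bounded jumps, for any initial state,
\begin{equation}\label{quiet}
\P\big([0,T]\text{ is not $N$-quiet}\big)\leq C(1+T)\exp\big({-}N^{\theta/4}\big).
\end{equation}
On an $N$-quiet interval, $\|L(u)-L(v)\|\leq C(|u-v|+N^{2\theta/3})$.

By homogeneity, $x(\ell)\in X(Y^N(\ell))$. Two elementary properties of $X$ will be used.
\begin{itemize}
\item[(X1)] The graph of $X$ is closed. For (PF), let $y^j\to y$ and $x^j\to x$ with $x^j\in X(y^j)$. Then $\limsup_j y_i^j\log x_i^j\leq0$ if $y_i=0$, so one can pass to the limit in the comparison of $x^j$ with any positive point of $\cC$.
\item[(X2)] Under (PF), if $y_i>0$ then all points of $X(y)$ have the same positive $i$th coordinate. Moreover, $x\in\cC$ belongs to $X(y)$ if and only if $\sum_{i:y_i>0}y_i(x'_i-x_i)/x_i\leq0$ for all $x'\in\cC$.
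\end{itemize}

For positive numbers $(c_i)$, to be specified, put $\ip{w}{\ell}=\sum_ic_iw_i\ell_i$. Given finitely many functions $\phi_w(\ell)=\ip{w}{\ell}+b_w(N)$, the slope $w$ is called \emph{$r$-active} at $\ell$ if $\phi_w(\ell)\geq\max_{w'}\phi_{w'}(\ell)-r$.

\begin{lemma}\label{lemaffine}
Let $t>0$ and let $\Delta:[0,t]^n\to(0,\infty)$ be an arbitrary function. There exist a finite set $\cW\subset[0,t]^n$, a number $\theta>0$ and offsets $b_w(N)$, $w\in\cW$, such that the following holds for $N$ large. One has $|b_w(N)|\leq N^{t-\theta}$ and, if $\|Y^N(\ell)\|\leq t+\theta$ and $w$ is $N^\theta$-active at $\ell$, then
\[
\|Y^N(\ell)-w\|\leq\Delta(w).
\]
\end{lemma}
\begin{proof}
One proceeds by induction on $n$, the case $n=0$ being trivial. For $s\in[0,t]$, call \emph{$s$-family} a family with the above properties when $t$ is replaced by $s$. The zero function alone is a $0$-family. An $s$-family with parameter $\theta$ is also an $s'$-family for $s\leq s'\leq s+\theta/2$. By considering the infimum of the levels which have no family, one sees that it is enough to construct an $s$-family, for $s>0$, when $s'$-families exist for all $s'<s$.

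The new family is a union of groups $\cW_I$, $I\subset\{1,\ldots,n\}$. They are defined by induction on $|I|$, together with levels $0<s_1<r_1<\cdots<s_n<r_n<s$. The group $\cW_\emptyset$ consists of the function $s\ip{\mathbf 1}{\ell}$. Given the groups with $|I|<k$, take $s_k$ so close to $s$ that $s-s_k\leq\Delta(w)$ for all their slopes $w$.

For $|I|=k$, take an $s_k$-family in the coordinates of $I$, for the tolerance obtained from $\Delta$ by setting the other coordinates to $s$. It exists by the induction on the dimension if $k<n$, and by assumption if $k=n$. Let $\theta_I$ be its parameter, and take $r_k\in(s_k,s)$ such that $r_k<s_k+\theta_I$ whenever $|I|=k$. The group $\cW_I$ is obtained by giving the slope $s$ to the other coordinates and by adding $N^{r_k}$. Its functions are of the form
\[
\phi_w(\ell)=s\ip{\mathbf 1}{\ell}-\sum_{i\in I}c_i(s-w_i)\ell_i+N^{r_k}+O(N^{s_k}).
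\]

Take $\theta$ smaller than $r_1$, $s-r_n$, all the $\theta_I$ and all the $\Delta(w)$. The bound on the offsets then holds. Write $Y=Y^N(\ell)$, assume that $\|Y\|\leq s+\theta$, and let $w\in\cW_I$ be $N^\theta$-active, with $|I|=k$.

If $k\geq1$, comparison with $\cW_\emptyset$ gives $\ell_i=O(N^{r_k})$, hence $Y_i\leq s_k+\theta_I$, for $i\in I$. Since $w$ is $N^\theta$-active within its own group, $|Y_i-w_i|\leq\Delta(w)$ for $i\in I$.

Now let $j\notin I$. If $Y_j\leq s_{k+1}$, any function of $\cW_{I\cup\{j\}}$ exceeds $\phi_w(\ell)$ by $N^{r_{k+1}}-O(N^{s_{k+1}})$, which is more than $N^\theta$. Hence $s_{k+1}<Y_j\leq s+\theta$, and $|Y_j-w_j|\leq\Delta(w)$.
\end{proof}

Fix a set $F$ of ``frozen'' nodes, numbers $a_i>0$ for $i\in F$, and $t>0$. Define
\begin{equation}\label{box}
\cB=\{y:\ y_i=a_i\text{ for }i\in F,\ 0\leq y_i\leq t\text{ for }i\notin F\},\qquad
\cM=\operatorname*{arg\,min}_{\cB}\Psi_\lambda.
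\end{equation}
Under (MW), set $c_i=1$. Under (PF), set $c_i=1/z_i$, where $z$ is the unique maximizer of
\begin{equation}\label{defz}
\sum_{i\in F}a_i\log x_i+t\sum_{i\notin F}\log x_i\quad\text{over}\quad\{x\in\cC:\ x_i\leq\lambda_i\text{ for }i\notin F\}.
\end{equation}

\begin{lemma}\label{lemsaddle}
For $w\in\cB$, $w'\in\cM$ and $x\in X(w)$,
\begin{equation}\label{drift}
\ip{w-w'}{\lambda-x}\leq\Psi_\lambda(w')-\Psi_\lambda(w).
\end{equation}
Under (PF), moreover, $z\in X(w')$, and $w'_i=t$ whenever $i\notin F$ and $z_i<\lambda_i$.
\end{lemma}
\begin{proof}
Under (MW), $\ip{w}{\lambda-x}=-\Psi_\lambda(w)$ and $\ip{w'}{x-\lambda}\leq\Psi_\lambda(w')$.

Under (PF), let $\Lambda(y)=\sum_iy_i\log(z_i/\lambda_i)\leq\Psi_\lambda(y)$. The gradient at $z$ of the objective in~\eqref{defz} is the sum of an outer normal $\xi$ to $\cC$ at $z$ and of a non-negative vector supported by $\{i\notin F:z_i=\lambda_i\}$. One has $\xi\geq0$, because $z$ is positive and $\cC$ is monotone. Hence $y^*=(\xi_iz_i)$ belongs to $\cB$, and $y_i^*=t$ if $i\notin F$ and $z_i<\lambda_i$. So $y^*$ minimizes $\Lambda$ on $\cB$. By~(X2), $z\in X(y^*)$. Consequently
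\[
\Lambda(w')\leq\Psi_\lambda(w')\leq\Psi_\lambda(y^*)=\Lambda(y^*)\leq\Lambda(w').
\]
All these terms are equal, which gives the last assertion. Using (X2) and the inequality $\log u\leq u-1$, one gets
\begin{align*}
\ip{w'}{x-z}&\leq0,\\
\ip{w}{z-x}&\leq-\sum_{i:\,w_i>0} w_i\log(x_i/z_i)=\Lambda(w)-\Psi_\lambda(w),\\
\ip{w-w'}{\lambda-z}&\leq\sum_i(w_i-w'_i)\log(\lambda_i/z_i)=\Lambda(w')-\Lambda(w).
\end{align*}
The last line holds because $w_i\leq w'_i$ whenever $z_i\neq\lambda_i$. The sum of the three lines is~\eqref{drift}.
\end{proof}

The next result says that a state far from $\cM$ can only be reached from a state which was further away, in the sense of a function $D_N$.

\begin{proposition}\label{proploc}
Fix $\lambda$, $\cB$ and $\delta>0$. There exist $\theta\in(0,t)$, $\gamma>0$ and non-negative functions $D$, $D_N$ on $\N^n$ with the following properties for $N$ large. Let $\cR_N$ be the set of states $\ell$ such that $|Y^N_i(\ell)-a_i|\leq\theta$ for $i\in F$ and $Y_i^N(\ell)\leq t+\theta$ for $i\notin F$.
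\begin{enumerate}
\item[a)] $|D_N-D|\leq2N^{t-\theta}$ and $D(\ell)\leq C\sum_{i\notin F}\ell_i$.
\item[b)] If $\ell\in\cR_N$ and $D_N(\ell)\leq N^\theta$, then $\dist(Y^N(\ell),\cM)\leq\delta$.
\item[c)] Let the vector of arrival rates be any $\lambda'$ with $\|\lambda'-\lambda\|\leq\gamma$. If $[\sigma,\tau]$ is $N$-quiet, $L$ stays in $\cR_N$ on $[\sigma,\tau]$ and $D_N(L(\tau))>N^\theta$, then
\[
D_N(L(\sigma))\geq\gamma(\tau-\sigma).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $\cB$ with a cube in the coordinates outside $F$. For $w\in\cM$ put $\Delta(w)=\delta$. For $w\notin\cM$, by~\eqref{drift}, (X1) and compactness, one can choose a positive $\Delta(w)<\dist(w,\cM)$ such that
\[
\ip{w-w'}{\lambda-x}\leq-\tfrac12\big(\Psi_\lambda(w)-\min_\cB\Psi_\lambda\big)<0
\]
whenever $w'\in\cM$, $\|y-w\|\leq\Delta(w)$ and $x\in X(y)$. Apply Lemma~\ref{lemaffine} in the coordinates outside $F$, and decrease $\theta$ so that $\theta<t$ and $\theta\leq\min_{\cW}\Delta$.

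The set $\cW_0=\cW\cap\cM$ is not empty. Indeed, along states whose exponents converge to a point of $\cM$, a maximal slope eventually belongs to $\cM$, by the choice of $\Delta$. Define
\[
D_N=\max_{w\in\cW}\phi_w-\max_{w'\in\cW_0}\phi_{w'},
\]
and let $D$ be the same function with zero offsets. Assertion a) is clear. If $D_N(\ell)\leq N^\theta$, some slope of $\cW_0$ is $N^\theta$-active, which gives b).

Since $\cW$ is finite, there is $\gamma>0$ such that
\[
\ip{w-w'}{\lambda'-x(\ell)}\leq-2\gamma
\]
whenever $\ell\in\cR_N$, $w\notin\cW_0$ is $N^\theta$-active at $\ell$, $w'\in\cW_0$ and $\|\lambda'-\lambda\|\leq\gamma$. Take $h=\beta N^\theta$ with $\beta\in(0,1)$ so small that $\gamma h\leq N^\theta/2$ and that all the differences $(\phi_w-\phi_{w'})(L)$ vary by at most $N^\theta/2$ on a quiet interval of length $h$. The same is then true of $D_N(L)$.

Assume that $\tau-h\geq\sigma$. Let $w$ be a maximal slope at $L(\tau)$. It is not in $\cW_0$, and it is $N^\theta$-active throughout $[\tau-h,\tau]$. Let $w'$ be maximal within $\cW_0$ at $L(\tau-h)$. Then
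\begin{align*}
D_N(L(\tau-h))&\geq(\phi_w-\phi_{w'})(L(\tau-h))\\
&\geq(\phi_w-\phi_{w'})(L(\tau))+2\gamma h-CN^{2\theta/3}\ \geq\ D_N(L(\tau))+\gamma h.
\end{align*}
This step can be repeated until an interval shorter than $h$ remains. One obtains
\[
D_N(L(\sigma))\geq N^\theta+\gamma(\tau-\sigma-h)-N^\theta/2\geq\gamma(\tau-\sigma).\qedhere
\]
\end{proof}

\section{The time scale $N^t$ and the fluid time scale}\label{secscale}
In this section $\lambda$ is arbitrary, and $L^N$ denotes the process with a deterministic initial state depending on $N$.

\begin{theorem}[Exponents]\label{thexp}
Consider either policy, and assume that $Y^N(L^N(0))$ converges to $a\in\R_+^n$. For $t>0$ different from all the $a_i$, let $\cM_t$ be the set defined by~\eqref{box} with $F=\{i:a_i>t\}$. For every $\delta>0$ there is $\eta>0$ such that
\[
\lim_{N\to\infty}\P\Big(\sup_{|s-t|\leq\eta}\dist\big(Y^N(L^N(N^s)),\cM_t\big)>\delta\Big)=0.
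\]
In particular, on an open interval of such $t$ on which $\cM_t$ is a single point $y(t)$, the process $(Y^N(L^N(N^t)))$ converges in probability to $(y(t))$, uniformly on compact sets.
\end{theorem}

For fixed $t$, the set $\cM_t$ is a single point for almost every $\lambda$, since it is the subdifferential of a finite convex function at $(U(\lambda_i))$. Under (MW) it is the solution set of a linear program. Take the star under (PF), with $a=(1,0,\ldots,0)$ and loads $\rho_j=\lambda_j/\mu_j$ such that $\rho_1<\cdots<\rho_J<1$. One finds, for $t<1$,
\[
y_j(t)=t\wedge\left(\frac{\rho_j}{1-\rho_j}-(J-j)t\right)^+,
\]
which are the exponents of~\cite{RV2}.

For a set of nodes $F$, let $z^F$ be the maximizer of $\sum_i\log x_i$ over the set $\{x\in\cC:x_i\leq\lambda_i\text{ for }i\notin F\}$. Given $q(0)\in\R_+^n$ with support $F$, let $q$ move with velocity $\lambda-z^F$ until one of its positive coordinates vanishes. Then start again from the new state.

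\begin{theorem}[Fluid Limits]\label{thfluid}
The path $q$ is defined on $\R_+$ and has at most $2^n$ linear pieces. Under (PF), if $L^N(0)/N\to q(0)$, then $(L^N(Nt)/N)$ converges in probability to $(q(t))$, uniformly on compact sets.
\end{theorem}

\subsection{Proof of Theorem~\ref{thexp}}
Apply Proposition~\ref{proploc}. Choose $\eta\in(0,\theta)$ such that $a_i>t+\eta$ for $i\in F$ and $a_i<t-\eta$ for $i\notin F$. By~\eqref{quiet}, the interval $[0,N^{t+\eta}]$ is $N$-quiet with probability tending to $1$. On this event $L^N$ stays in $\cR_N$ during the interval.

By a), $D_N(L^N(0))=o(N^{t-\eta})$. Assertion c) with $\sigma=0$ therefore shows that $D_N(L^N(\tau))\leq N^\theta$ for all $\tau\in[N^{t-\eta},N^{t+\eta}]$, and b) gives the first claim.

When the minimizers are unique, this claim also shows that $\|y(s)-y(t)\|\leq\delta$ for $s$ close to $t$. Uniform convergence follows by covering a compact set with finitely many such neighbourhoods.\qed

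\subsection{Proof of Theorem~\ref{thfluid}}
Let $v(F)=\sum_i\log z_i^F$. Consider a finite piece which starts with support $F$ and ends with support $F'$. Constraints which are not binding can be removed, so $z^{F}=z^{F''}$ for $F''=F\cup\{i:z_i^F<\lambda_i\}$. One has $F'\subset F''$. The point $z^F$ is not feasible for $F'$, because a node with $z_i^F>\lambda_i$ has emptied. Hence $v(F')<v(F)$, and there are at most $2^n$ pieces.

Let $F$ be the support of $q(0)$ and $z=z^F$, and let $T$ be smaller than the duration of the first piece. Apply Proposition~\ref{proploc} with $t=1$, $a_i=1$ and $\delta<1/4$. By (X1), (X2) and Lemma~\ref{lemsaddle}, there is $\omega(\delta)$, tending to $0$ with $\delta$, such that
\[
\dist(Y^N(\ell),\cM)\leq\delta\ \text{ and }\ Y_i^N(\ell)\geq1/2\quad\text{imply}\quad|x_i(\ell)-z_i|\leq\omega(\delta).
\]
Assume that $[0,NT]$ is $N$-quiet, so that $Z=o(N)$ uniformly on it. Let $\sigma_N$ be the exit time from $\cR_N$. Since $D_N(L^N(0))=o(N)$, assertions c) and b) show that the exponents are within $\delta$ of $\cM$ during $[\delta N,\sigma_N\wedge NT)$.

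If $i\in F$ or $z_i<\lambda_i$, then $Y_i^N\geq1/2$ during this period, by Lemma~\ref{lemsaddle}. The drift of $L^N_i$ is then $\lambda_i-z_i$, up to $\omega(\delta)$. For any other node $z_i=\lambda_i$, and the drift is at most $\omega(\delta)$ during each excursion above $\sqrt N$. Therefore
\[
\|L^N(Nu)/N-q(u)\|\leq C\delta+T\omega(\delta)+o(1),\qquad u\leq T\wedge(\sigma_N/N).
\]
For small $\delta$ this forces $\sigma_N>NT$. Letting $\delta\to0$ proves the convergence on $[0,T]$. It extends to the end of the first piece because the jump rates are bounded, and to the following pieces by the Markov property.\qed

\section{The invariant distribution in heavy traffic}\label{secht}
Fix a point $\nu$ of the boundary of $\cC$ with positive coordinates, and let $\lambda=(1-\eps)\nu$. The process is ergodic (Proposition~\ref{proplow}), and $L^\eps$ denotes a random state with its invariant distribution. From now on $c_i=U'(\nu_i)$, and
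\[
\cK=\{y\in\R_+^n:\nu\in X(y)\}=\{y\in\R_+^n:\ \ip{y}{x-\nu}\leq0\text{ for all }x\in\cC\}.
\]
Up to the factors $c_i$, this is the normal cone of $\cC$ at $\nu$. Its dimension $d\geq1$ is the number of independent saturated constraints. On $\R_+^n$ the function $\Psi_\nu$ is non-negative and vanishes exactly on $\cK$.

A set of nodes $I$ is called \emph{determining} if $0$ is the only vector of the linear span of $\cK$ which vanishes on $I$. Define
\begin{equation}\label{kappa}
\kappa=\min\big\{\|y\|:\ y\in\cK,\ \{i:y_i\geq1\}\text{ is determining}\big\}.
\end{equation}
This is the smallest value of finitely many linear programs, and $1\leq\kappa<\infty$.

\begin{theorem}[General Bounds]\label{thht}
For every network and both policies, there is $\bar\kappa<\infty$ such that, for all $\delta>0$ and $p\geq1$, as $\eps\to0$,
\[
\P\big(|L^\eps|\geq\eps^{-\kappa+\delta}\big)\to1\qquad\text{and}\qquad\E\big(|L^\eps|^p\big)=O\big(\eps^{-p\bar\kappa}\big).
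\]
\end{theorem}

\begin{theorem}[Exact Exponents]\label{thexact}
In each of the following cases any $\bar\kappa>\kappa$ is admissible in Theorem~\ref{thht}. Hence $\log|L^\eps|/\log(1/\eps)\to\kappa$ in probability, and $\E|L^\eps|=\eps^{-\kappa+o(1)}$.
\begin{enumerate}
\item $d=1$. Then $\kappa=1$ and $\E|L^\eps|=O(1/\eps)$. Under (MW), if $\xi$ is the outer normal to $\cC$ at $\nu$ with $\|\xi\|=1$, then
\[
\lim_{\eps\to0}\eps\,\E|L^\eps|=\frac{\sum_i\xi_i^2\nu_i}{\sum_i\xi_i\nu_i},
\]
and no family of ergodic allocations $\ell\mapsto x(\ell)\in\cC$ has a smaller lower limit.
\item $d=2$. If $u$ and $v$ generate the extreme rays of $\cK$, with $\|u\|=\|v\|=1$, then
\[
1/\kappa=\max\{u_i\vee v_i:\ u_i\neq v_i\}.
\]
\item The star~\eqref{star}, where $\rho=\max_{j\geq1}\nu_j/\mu_j$ is attained by $k$ leaves. Then $\kappa=\max\{1,(k-1)/\alpha\}$, with $\alpha=\rho/(1-\rho)$ under (PF), and $\alpha=1$ under (MW) with all $\mu_j=1$.
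\item The input-queued switch under (MW): $\cC$ is the set of doubly substochastic $J{\times}J$ matrices and $\nu$ is doubly stochastic. Then $\kappa=1$.
\end{enumerate}
\end{theorem}

The next result shows that large exponents are not peculiar to stars. In its second part, the total queue is itself a critically loaded workload, which is the complete loading condition of~\cite{SW1}. It also shows that the mean may have an exponent larger than $\kappa$.

\begin{proposition}\label{propex}
\begin{enumerate}
\item[]
\item[a)] Under (PF), for every interference graph which is not a disjoint union of cliques, $\kappa$ is an unbounded function of $\nu$.
\item[b)] Let $m\geq3$ be an integer, $A=(m,m,1,0)$ and $B=(0,0,2m,1)$. Let $\cC$ be the set of non-negative vectors dominated by a point of the segment $[A,B]$, and let $\nu=(A+B)/2$. Under (MW), one has $(1,1,1,1)\in\cK$ and $\kappa=1$, but $\E|L^\eps|\geq\eps^{-(m-1)+o(1)}$.
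\end{enumerate}
\end{proposition}

The proofs use the identity $\E\,\cG h(L^\eps)=0$, which holds as soon as the increments of $h$ are integrable under the invariant distribution. In particular $\E\,x(L^\eps)=\lambda$. Hence, for $y\in\cK$,
\begin{equation}\label{waste}
\ip{y}{\nu-x(L^\eps)}\geq0\qquad\text{and}\qquad\E\ip{y}{\nu-x(L^\eps)}=\eps\ip{y}{\nu}.
\end{equation}

\subsection{Proof of Theorem~\ref{thht}: the lower bound}
The argument applies to any concave weight.

\begin{proposition}\label{proplow}
Replace $\log(1+\cdot)$ by a concave, increasing, unbounded function $f$ with $f(0)=0$. The process is ergodic for all $\eps\in(0,1)$. For $\eps\leq1/2$, $R\geq1$ and $\delta>0$,
\[
\P\Big(\max_if(L_i^\eps)\leq(\kappa-\delta)f(R)\Big)\leq C\eps R+C_\delta\frac{f(1)}{f(R)}.
\]
\end{proposition}

The lower bound of Theorem~\ref{thht} follows by taking $R=\eps^{-1+\delta'}$ with $\delta'>0$ small. For the weights $\log\log(e+\cdot)$ of~\cite{SS} one obtains $|L^\eps|\geq\exp\big((\log1/\eps)^{\kappa-o(1)}\big)$, which is superpolynomial when $\kappa>1$.

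\begin{proof}
Let $\Phi(\ell)=\sum_ic_i\sum_{k\leq\ell_i}f(k)$ and $y=(f(\ell_i))$. The concavity of $U$ gives $\ip{y}{x(\ell)-\nu}\geq\Psi_\nu(y)$, and $f(k+1)-f(k)\leq f(1)$. Thus
\[
\cG\Phi(\ell)\leq Cf(1)-\Psi_\nu(y)-\eps\ip{y}{\nu}.
\]
By Foster's criterion the process is ergodic, and $\E\,\Psi_\nu(f(L^\eps))\leq Cf(1)$.

Let $I$ be a set which is not determining. There is a non-zero vector $\zeta$, vanishing on $I$, which is the difference of two elements of $\cK$. By~\eqref{waste}, $\E|\ip{\zeta}{\lambda-x(L^\eps)}|\leq C\eps$. Put $R'=R\sum_ic_i|\zeta_i|$, and let $h$ be the even convex function with $h(0)=0$ whose second derivative is $1/R'$ on $[-2R',2R']$ and $0$ elsewhere. One has $|h'|\leq2$. In $\cG h(\ip{\zeta}{\cdot})$, all the second order remainders are non-negative. Keeping those of the arrivals, one gets
\[
0\geq-C\eps+\frac{c_0}{R}\,\P\big(|\ip{\zeta}{L^\eps}|\leq R'\big).
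\]
If $\{i:L_i^\eps\geq R\}=I$, then $|\ip{\zeta}{L^\eps}|\leq R'$. Summing over $I$ shows that $\{i:L^\eps_i\geq R\}$ is determining with probability at least $1-C\eps R$.

The set of $y\in[0,\kappa-\delta]^n$ such that $\{i:y_i\geq1\}$ is determining is compact and does not meet $\cK$. So $\Psi_\nu$ is bounded below on it by a positive constant. Markov's inequality for $\Psi_\nu(f(L^\eps)/f(R))$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thht}: the upper bound}
A state $\ell$ with $|\ell|\geq2$ is called \emph{$\delta$-regular} if $\dist(Y^{|\ell|}(\ell),\cK)\leq\delta$. Capacity is wasted only with a probability of order $\eps$, so a very strong form of state space collapse is needed.

\begin{proposition}\label{propssc}
For $\delta>0$, there are $\theta'>0$ and $C$ such that, for all small $\eps$ and all $N\geq2$,
\[
\P\big(|L^\eps|\geq N,\ L^\eps\text{ is not $\delta$-regular}\big)\leq C\exp\big({-}N^{\theta'}\big).
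\]
\end{proposition}
\begin{proof}
Apply Proposition~\ref{proploc} with $\nu$ and $\delta/2$ in place of $\lambda$ and $\delta$, with $F=\emptyset$ and $t=1$. Then $\cM=\cK\cap[0,1]^n$, and $\|\lambda-\nu\|\leq\gamma$ for small $\eps$. Let $(L(s),s\in\R)$ be the stationary process, let $N$ be large, and put $N_k=2^kN$.

Suppose that $N\leq|L(0)|<2N$, that $L(0)$ is not $\delta$-regular, and that $[-N_k,0]$ is $N_k$-quiet for every $k\geq0$. Then $L$ stays in $\cR_{N_k}$ on $[-N_k,0]$. By b), $D_N(L(0))>N^\theta$. By c) and a),
\[
D(L(-N_k))\geq\gamma N_k/3
\]
holds for $k=0$. If it holds for $k$, then a) gives $D_{N_{k+1}}(L(-N_k))>N_{k+1}^\theta$. Assertion c) on $[-N_{k+1},-N_k]$, followed by a), then gives it for $k+1$.

Hence $|L(-N_k)|\geq c_0N_k$ for all $k$, an event which has probability $0$ by stationarity. By~\eqref{quiet},
\[
\P\big(N\leq|L^\eps|<2N,\ L^\eps\text{ is not $\delta$-regular}\big)\leq C\sum_{k\geq0}N_k\exp\big({-}N_k^{\theta/4}\big).
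\]
It remains to sum over the dyadic ranges of $|L^\eps|$.
\end{proof}

For $y\in\cK$, let $\cK_y$ be the smallest face of $\cK$ containing $y$. No capacity is wasted in the directions of this face when the weights are close to $y$.

\begin{lemma}\label{lemface}
Let $y^j\to y\in\cK$, $x^j\in X(y^j)$ and $w\in\cK_y$. Then $\ip{w}{x^j}=\ip{w}{\nu}$ for all large $j$.
\end{lemma}
\begin{proof}
The point $x^j$ maximizes a linear form $p^j\cdot x$ on $\cC$. Under (MW), $p^j=y^j$. Under (PF), $p_i^j=y_i^j/x_i^j$ by (X2), with $p_i^j=0$ if $y_i^j=0$.

In both cases $p^j\to(c_iy_i)$. Indeed, under (PF), if $y_i>0$ then $x_i^j\to\nu_i$ by (X1) and (X2). The other coordinates of $p^j$ tend to $0$, since $p^j\cdot\nu\leq p^j\cdot x^j=\sum_iy_i^j\to\sum_iy_i$.

As $\cC$ is a polytope, $x^j$ maximizes $\ip{y}{\cdot}$ for large $j$, so $\ip{y}{\nu-x^j}=0$. For small $\eta>0$, both $\eta w$ and $y-\eta w$ are in $\cK$. Their products with $\nu-x^j$ are non-negative and add up to $0$.
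\end{proof}

All the upper bounds are obtained from the following criterion.

\begin{proposition}\label{propcrit}
Consider functions $\phi_w(\ell)=\ip{w}{\ell}+b_w(N)$, where $w$ ranges over a finite set $\cW\subset\cK\setminus\{0\}$ and $b_w(N)=o(N)$. Let $0<g<1$, the value $g=1$ being allowed if $\cW$ has a single element. Assume that, for every $y\in\cK$ with $\|y\|=1$,
\begin{enumerate}
\item[(H1)] if $y_i=1$, then $w_i>0$ for some $w\in\cW$;
\item[(H2)] if $Y^N(\ell^N)\to y$ along a sequence $N\to\infty$ and $w$ is $N^g$-active at all the $\ell^N$, then $w\in\cK_y$.
\end{enumerate}
Then $\E(|L^\eps|^p)=O(\eps^{-p/g})$ for every $p\geq1$.
\end{proposition}
\begin{proof}
Let $H(\ell)=\max_w\ip{w}{\ell}\leq C|\ell|$. By (H1) and compactness, $H(\ell)\geq c_0|\ell|$ at all large $\delta$-regular states if $\delta$ is small. One can also choose $\delta$ so that, for $N$ large, if $\ell$ is $\delta$-regular and $N/8\leq H(\ell)\leq8N$, then every $N^g$-active slope satisfies
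\begin{equation}\label{nowaste}
\ip{w}{\lambda-x(\ell)}=-\eps\ip{w}{\nu}\leq-c_0\eps.
\end{equation}
Otherwise, a sequence of counterexamples with $\delta\to0$ and $N\to\infty$ would have a subsequence whose exponents converge to some $y\in\cK$ with $\|y\|=1$. This would contradict (H2) and Lemma~\ref{lemface}.

Let $\Sigma$ be the convolution of the maximum function on $\R^{\cW}$ with a smooth even probability density supported by $[-1/2,1/2]^{\cW}$. Its gradient is a probability vector carried by the coordinates within $1$ of the maximum, and its second derivatives are bounded. Put $V=N^g\,\Sigma\big((\phi_w/N^g)_w\big)$, so that $V=H+o(N)$ uniformly.

Take a smooth non-decreasing function $\chi$ such that $\chi'$ equals $1$ on $[1/2,3]$ and vanishes outside $[1/4,4]$. The function $h=N\chi(V/N)$ is bounded, and its second derivatives are $O(N^{-g})$. From $\E\,\cG h(L^\eps)=0$, Relation~\eqref{nowaste} and Proposition~\ref{propssc}, one gets, for $N$ large,
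\[
\P\big(N\leq H(L^\eps)\leq2N\big)\leq\frac{C}{\eps N^g}\,\P\big(N/8\leq H(L^\eps)\leq8N\big)+\frac{C}{\eps}\exp\big({-}c_0N^{\theta'}\big).
\]
By induction on $k$, there are constants $C_k$ such that
\[
\P\big(N\leq H(L^\eps)\leq2N\big)\leq C_k(\eps N^g)^{-k}
\]
for all $N>0$ and all small $\eps$. Indeed, this bound is trivial if $\eps N^g\leq1$. In the opposite case $N$ is large and $1/\eps\leq N^g$, so the previous inequality gains one factor $1/(\eps N^g)$.

Hence $\E(H(L^\eps)^p)=O(\eps^{-p/g})$. The states which are not $\delta$-regular contribute a bounded amount to $\E(|L^\eps|^p)$, by Proposition~\ref{propssc}.
\end{proof}

One can now finish the proof of Theorem~\ref{thht}. Apply Lemma~\ref{lemaffine} with $t=1$. Choose $\Delta(w)\leq1/4$ smaller than the distance from $w$ to every face of $\cK$, including $\cK$ itself, which does not contain $w$.

Suppose that $Y^N(\ell^N)\to y\in\cK$ with $\|y\|=1$. For large $N$, every $N^\theta$-active slope $w$ then belongs to $\cK_y$, and $w_i\geq3/4$ if $y_i=1$. In particular, the maximum of the family at $\ell^N$ is unchanged if the slopes outside $\cK\setminus\{0\}$ are discarded. The remaining functions thus satisfy (H1) and (H2) with $g=\theta$, where one may assume that $\theta<1$. So $\bar\kappa=1/\theta$ is admissible.\qed

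\subsection{Proof of Theorem~\ref{thexact}}
In each case, let $\kappa_0$ be the announced value. By Theorem~\ref{thht}, it is enough to check that $\kappa\geq\kappa_0$ and that Proposition~\ref{propcrit} applies for $g$ arbitrarily close to $1/\kappa_0$. Condition (H1) always holds below, because the supports of the slopes cover those of the elements of $\cK$.

\medskip\noindent
{\em One constraint.} Take a single slope generating $\cK$, and $g=1$. Then $\E(|L^\eps|^p)=O(\eps^{-p})$.

Let $V=\xi\cdot L^\eps\leq|L^\eps|$. For any ergodic allocation with $\E|L^\eps|<\infty$, the stationarity of $V^2$ gives
\[
\eps\,(\xi\cdot\nu)\,\E V=\sum_i\xi_i^2\lambda_i+\E\big(V\,\xi\cdot(\nu-x(L^\eps))\big).
\]
The last term is non-negative, which proves the lower bound for all allocations. Under (MW), for $\delta$ small, $\xi\cdot(\nu-x(\ell))$ vanishes at large $\delta$-regular states by Lemma~\ref{lemface}. By~\eqref{waste} and Proposition~\ref{propssc}, the last term is at most
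\[
C\eps R+C\,\E\big(|L^\eps|\,;\ |L^\eps|\geq R,\ L^\eps\text{ is not $\delta$-regular}\big)
\]
for $R$ large. It tends to $0$ when $\eps\to0$ and then $R\to\infty$. Finally, here $\cK=\R_+\xi$. So, for $\delta$ small, the nodes with $\xi_i<1$ hold at most $|\ell|^{1-\delta}$ requests at a large $\delta$-regular state. Hence $\E(|L^\eps|-V)=o(1/\eps)$.

\medskip\noindent
{\em Two constraints.} Let $g_*=\max\{u_i\vee v_i:u_i\neq v_i\}$. If $g_*<1$, then $u$ and $v$ take the value $1$ at the same nodes, so $y=su+s'v\in\cK$ has norm $s+s'$. A determining set contains a node with $u_i\neq v_i$, and there $y_i\leq g_*\|y\|$. Hence $\kappa\geq1/g_*$, which is also true if $g_*=1$.

By symmetry, assume that $g_*=u_i>v_i$ for some $i$. Take $g<g_*$ larger than all the $v_i$ such that $u_i>v_i$. Use the slopes $u$ and $v$, with $b_u=0$ and $b_v=3N^g$. Condition (H2) has to be checked only at $y=u$ and $y=v$.

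If $y=u$, the positive terms of $\ip{u-v}{\ell^N}$ add up to $N^{g_*+o(1)}$, and each negative term has an exponent $u_i<v_i\leq g_*$. So $v$ is not $N^g$-active. If $y=v$, then $\ip{u-v}{\ell^N}\leq o(N^g)$, so $u$ is not $N^g$-active.

\medskip\noindent
{\em The star.} Let $I$ be the set of the $k$ leaves with load $\rho$. The cone $\cK$ is generated by the vectors $w^j$, $j\in I$, such that $\ip{w^j}{\ell}=\ell_0/\mu_0+\ell_j/\mu_j$. Equivalently, it consists of the $y\geq0$ which vanish at the other leaves and satisfy
\[
\sum_{j\in I}y_j=\alpha y_0.
\]
A determining set contains at least $k-1$ leaves of $I$, so $\kappa\geq\kappa_0$.

Use the slopes $w^j$ with zero offsets, and take $g<1/\kappa_0$. One has $w^j\in\cK_y$ if and only if $y_j>0$. If $w^j$ is $N^g$-active and $y_j=0$, then $y_i\leq g<1$ for all $i\in I$. Hence $y_0=1$ and $\alpha\leq(k-1)g$, which is impossible.

\medskip\noindent
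{\em The switch.} Here $\cK$ is the set of non-negative matrices of the form $(u_i+v_j)$, and $w\in\cK_y$ if and only if $w\in\cK$ vanishes wherever $y$ does. If $y\in\cK$ and $\|y\|=1$, then $y_{ij}=r_i+s_j-1$, where $r_i$ and $s_j$ are the maxima of row $i$ and of column $j$.

Fix $1/2<g<\beta_0<\cdots<\beta_J=1$. For each proper subset $I$ of the rows, or of the columns, take the function equal to the number of requests outside $I$, plus $N^{\beta_{|I|}}$. Suppose that a set of $k$ rows $I$ is $N^g$-active. Comparison with the empty set gives $r_{i'}\leq\beta_k$ for $i'\in I$. Comparison with $I\cup\{i\}$ gives $r_i\geq\beta_{k+1}$ for $i\notin I$; when $k=J-1$ this follows from $\|y\|=1$.

If $k\geq1$, then $y_{ij}>y_{i'j}\geq0$ for $i\notin I$ and $i'\in I$. If $k=0$, all the $r_i$ and $s_j$ exceed $1/2$, so $y$ is positive. Columns are treated in the same way, and (H2) holds.\qed

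\subsection{Proof of Proposition~\ref{propex}}
a) The graph has a node, say $1$, with two non-adjacent neighbours $2$ and $3$. For small $x'=(x_i,i\geq2)$, the largest feasible value of $x_1$ is $1-\psi(x')$, where $\psi$ is convex, piecewise linear and positively homogeneous. It is not linear, because $\psi(e_2)=\psi(e_3)=\psi(e_2+e_3)=1$. So there are positive vectors $x'$, arbitrarily small, at which $\psi$ is not differentiable.

At $\nu=(1-\psi(x'),x')$ one has $d\geq2$, so a determining set contains a node $i\geq2$. For $y\in\cK$,
\[
y_i/\nu_i=\ip{y}{e_i}\leq\ip{y}{\nu}\leq n\|y\|.
\]
Hence $\kappa\geq1/(n\|x'\|)$.

\medskip
b) One has $\cK=\{y\geq0:m(y_1+y_2)=(2m-1)y_3+y_4\}$, which contains $(1,1,1,1)$. The vector $x(\ell)$ is obtained from a point $s\in[A,B]$ by cancelling the coordinates of the empty nodes. On this segment $s_3\geq1$ and $s_3-(2m-1)s_4=1$. Thus $x_3(\ell)-(2m-1)x_4(\ell)\geq1-2m\ind{\ell_3=0}$. The mean of the left hand side is $1-\eps$, so
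\begin{equation}\label{empty3}
\P(L_3^\eps=0)\geq\eps/(2m).
\end{equation}

The next step is to show that queues $1$ and $2$ are not both small when this happens. For $j=1,2$, the workload $V_j=(2m-1)L_j^\eps+mL_3^\eps$ has drift $r_j-2m^2\eps$, where $r_j\geq\ind{L^\eps_3=0}$ and $\E\,r_j=2m^2\eps$. Let $S=V_1+V_2$.

Consider the convex Lipschitz function $h=(K^2+V_1^2+V_2^2)^{1/2}$. Its Laplacian is at least $1/h$ and its third derivatives are $O(1/h^2)$. For a large constant $K$, the second order remainders due to the arrivals at nodes $1$ and $2$ therefore add up to at least $c_0/h$. The other remainders are non-negative. Stationarity gives $\E(1/h)\leq C\eps$, and so
\[
\E\left(\frac1{1+S}\right)\leq C\eps.
\]
Fix a small $\delta>0$. The interval $[\eps^{-1+2\delta},\eps^{-1+\delta}]$ contains a number of powers of $2$ which tends to infinity. By the last bound, one of them, $R$, satisfies $\P(R/2\leq S\leq4R)=o(\eps R)$. One also has $\P(S\leq2R)\leq C\eps R=o(1)$.

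Use the test function $R\chi(S/R)$, where $\chi$ is smooth and non-decreasing, $\chi'=1$ on $[0,1]$ and $\chi'=0$ on $[2,\infty)$. This gives
\[
\P(L_3^\eps=0,\ S\leq R)\leq C\eps\,\P(S\leq2R)+\frac CR\,\P(R/2\leq S\leq4R)=o(\eps).
\]
By~\eqref{empty3} and Proposition~\ref{propssc}, with probability at least $\eps/(3m)$ the state is $\delta$-regular, $L_3^\eps=0$ and $S>R$. On this event, the equation of $\cK$ shows that $L^\eps_1$ and $L^\eps_2$ are at most $|L^\eps|^{1/m+4\delta}$. Hence
\[
\E|L^\eps|\geq c_0\,\eps^{\,1-(1-2\delta)/(1/m+4\delta)},
\]
and the result follows by letting $\delta\to0$.\qed

\end{document}
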